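\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\def \N {\mathbb N}
\def \R {\mathbb R}
\def \E {\mathbf E}
\def \Pb {\mathbf P}
\def \Sg {\mathcal S}
\def \eps {\varepsilon}

\begin{document}

\title{A signal-recovery system with general recovery times:\\
existence of the infinite-volume process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van den Berg and T\'oth constructed an on-off process on the half-line in
which every infinite string of `on' nodes is switched off at once by a signal
from infinity. Their construction requires exponential recovery times. We
remove this requirement in two ways.

First, we construct the process for a large class of independent recovery
times. For regularly varying tails of index $-\beta$ their theorem holds when
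$\beta\ge1$, while for $\beta<1$ no choice of rates gives a non-anticipating
process. Second, we let the nodes recover at arbitrary prescribed times, with
no probabilistic assumption, and give a necessary and sufficient condition for
an evolution with dense signals to exist.
\end{abstract}

\section{Introduction}

Consider nodes $1,\dots,n$, and write $X_i(t)=1$ if node $i$ is `on' at time
$t$ and $X_i(t)=0$ if it is `off'. At time $0$ every node begins an
off-period. The $k$th off-period of node $i$ has length $T^i_k$. These
\emph{recovery times} are independent and positive, and their tails
\[
H_i(t)=\Pb(T^i_k>t)
\]
are continuous and do not depend on $k$. Signals are \emph{sent} to node $n$ at
the times of an independent renewal process, with interval distribution
$F^{(n+1)}$ on $(0,\infty)$. A signal sent to node $i$ at time $t$ is lost if
$X_i(t^-)=0$. Otherwise it is \emph{received}: the node is switched off, and at
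the same instant the signal is sent to node $i-1$. We call this the
\emph{on-off system of size $n$}. It can also be read as a forest fire, with a
tree at each on node and a source of fire at the right end.

Van den Berg and T\'oth \cite{BT} introduced the model with
$H_i(t)=e^{-\rho_it}$. Their main theorem says that, if
\begin{equation}\label{exp}
\sum_i e^{-\rho_it}<\infty\qquad\text{for all }t>0,
\end{equation}
there is a version on the whole half-line in which a node is switched off
exactly when it belongs to an infinite string of on nodes, and in which signals
occur at a dense set of times. The motivation was a question of Aldous
\cite{A} about dynamics that destroy infinite clusters. The proof rests on the
fact that the law of the output of a finite system does not change when the
rates are permuted. This fails for general distributions. With very frequent
input, a node with recovery time close to $2$ followed by one with recovery
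time close to $3$ has output intervals close to $4$; in the opposite order they
are close to $3$.

The later work on this model known to us keeps exponential recovery times and
a source at a finite location. Volkov \cite{V} found the limit law of the time
needed to cross a long chain. Comets, Menshikov and Volkov \cite{CMV} studied
site-dependent rates and longer ranges, and Bhattacharya and Volkov \cite{BV}
added delays. Non-Poisson growth was considered by Bressaud and Fournier
\cite{BF} in a different forest fire model, where lightning strikes at every
site.

We ask how much of the existence theorem depends on the exponential
distribution. In Section 2 we prove estimates for finite systems which replace
the permutation invariance. Section 3 states the results. Theorem 1 treats
general $H_i$ and identifies the tail index at which existence breaks down.
Theorem 2 concerns nodes that recover at prescribed times. It shows that the
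pathwise form of (\ref{exp}) is necessary and sufficient for every realization
of those times. The proofs are in Sections 4 and 5.

\section{Properties of the finite system}

When node $i$ receives a signal, all nodes $j\ge i$ begin new off-periods. So
the reception times at $i$ form a renewal process. Let $Y_i$ be the first of
them, $F^{(i)}$ its distribution, and $U_i$ the renewal measure, including the
unit atom at $0$. For $i=n+1$ these symbols refer to the input. For $s>0$ put
\[
\phi_i(s)=\E\big(1-e^{-sY_i}\big),\qquad
\alpha_i(s)=\frac{s\phi_i'(s)}{\phi_i(s)}.
\]
The function $\phi_i$ is concave and increases from $0$ to $1$. Hence
$0\le\alpha_i\le1$, and $\phi_i(Ks)\le K\phi_i(s)$ for $K\ge1$. Also
\begin{equation}\label{U}
\int e^{-sy}\,U_i(dy)=\frac1{\phi_i(s)},\qquad
\int sy\,e^{-sy}\,U_i(dy)=\frac{\alpha_i(s)}{\phi_i(s)}.
\end{equation}
Since $Y_i\ge Y_{i+1}$ and $Y_i\ge T^i_1$, we have
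\begin{equation}\label{mono}
\phi_i(s)\ge\phi_{i+1}(s),\qquad \phi_i(s)\ge\tfrac12H_i(1/s).
\end{equation}
The quantity $1-\alpha_i$ controls long gaps. Indeed, the function
$g(z)=1-e^{-z}-ze^{-z}$ is increasing and positive for $z>0$, and
$\E g(sY_i)=\phi_i(s)-s\phi_i'(s)$. So
\begin{equation}\label{gap}
g(st)\,\Pb(Y_i>t)\le\big(1-\alpha_i(s)\big)\phi_i(s).
\end{equation}

The first lemma extends the recursion in Lemma 1 of \cite{BT}. Laplace
transform recursions for coalescing renewal intervals are also the main tool in
\cite{FMRT}.

\begin{lemma}\label{rec}
For $i\le n$ we have $\phi_i=\phi_{i+1}h_i$, where
$h_i(s)=\int e^{-sy}H_i(y)\,U_{i+1}(dy)$. Consequently
\[
d_i(s):=\alpha_{i+1}(s)-\alpha_i(s)
=\frac1{h_i(s)}\int sy\,e^{-sy}H_i(y)\,U_{i+1}(dy)\ge0,
\]
and for all $k\le n$ and $s>0$,
\begin{equation}\label{budget}
\sum_{i=k}^nd_i(s)=\alpha_{n+1}(s)-\alpha_k(s)\le1.
\end{equation}
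\end{lemma}

\begin{proof}
Let $Z_1<Z_2<\cdots$ be the times at which signals are sent to $i$, and
$Z_0=0$. Then $Y_i$ is the first $Z_m$ exceeding $T^i_1$, so
\[
1-e^{-sY_i}=\sum_{m\ge0}\mathbf 1\{Z_m\le T^i_1\}\,e^{-sZ_m}
\big(1-e^{-s(Z_{m+1}-Z_m)}\big).
\]
Take expectations, and then logarithmic derivatives.
\end{proof}

The bound (\ref{budget}) holds for every $s$, however long the chain. We
exploit it by comparing different values of $s$. Define
\[
\tau_k(s)=\sum_{i=k}^n\frac{H_i(1/s)}{\phi_i(s)}.
\]
This is the expected number of off-periods longer than $1/s$ that begin, at the
nodes $k,\dots,n$, before an independent exponential time of mean $1/s$.

\begin{lemma}\label{upper}
For $s>0$ and $0<\eta\le1$,
\[
\alpha_{n+1}(s)-\alpha_k(s)\le e\eta+\eta^{-1}\tau_k(s/\eta).
\]
\end{lemma}

\begin{proof}
Split the integral for $d_i(s)$ at $y=\eta/s$. For $y\le\eta/s$ we have
$sy\,e^{-sy}\le e\eta\,(sy/\eta)e^{-sy/\eta}$. Since $h_i(s)\ge h_i(s/\eta)$,
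this part is at most $e\eta\,d_i(s/\eta)$. By (\ref{U}) the other part is at
most
\[
\frac{H_i(\eta/s)\,\alpha_{i+1}(s)}{h_i(s)\phi_{i+1}(s)}
\le\frac{H_i(\eta/s)}{\phi_i(s)}
\le\frac{H_i(\eta/s)}{\eta\,\phi_i(s/\eta)}.
\]
Sum over $i$ and apply (\ref{budget}) at $s/\eta$.
\end{proof}

Thus short off-periods cannot combine into long gaps, however many nodes there
are. The next lemma is a converse.

\begin{lemma}\label{lower}
Let $K\ge8$ and $\eps_K=2Ke^{-K/2}$, so that $\eps_K\le0.3$. Then
\begin{equation}\label{low1}
\alpha_k(Ks)\le\eps_K+(1-\eps_K)\frac{K}{K+\tau_k(s)}.
\end{equation}
Moreover,
\begin{equation}\label{low2}
\phi_k(16s)\le\frac{16\,\phi_k(s)}{1+\min(\tau_k(s),1)/40}.
\end{equation}
\end{lemma}

\begin{proof}
Put $v=Ks$ and $a=\alpha_k(v)$. We may assume $a>\eps_K$. For $z\ge K$ we have
$ze^{-z}\le Ke^{-K/2}e^{-z/2}$, and so
\[
\int_{y>1/s}vy\,e^{-vy}\,U_{i+1}(dy)
\le\frac{Ke^{-K/2}}{\phi_{i+1}(v/2)}\le\frac{\eps_K}{\phi_{i+1}(v)}.
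\]
Keeping only $y\le1/s$ in the integral for $d_i(v)$, we get for $k\le i\le n$
\[
d_i(v)\ge\frac{H_i(1/s)}{\phi_i(v)}\big(\alpha_{i+1}(v)-\eps_K\big)
\ge\frac{H_i(1/s)}{K\phi_i(s)}(a-\eps_K).
\]
Summation gives $1-a\ge(a-\eps_K)\tau_k(s)/K$, which is (\ref{low1}). In
particular $1-\alpha_k(Ks)\ge\frac{0.7}{17}\min(\tau_k(s),1)$ for
$8\le K\le16$. Now (\ref{low2}) follows from
\[
\frac{\phi_k(16s)}{16\,\phi_k(s)}
=\exp\Big(-\int_1^{16}\big(1-\alpha_k(Ks)\big)\frac{dK}K\Big),
\]
because $\frac{0.7}{17}\log2>\frac1{40}$.
\end{proof}

To bound $\tau_k$ we use the following condition on the tails:
\begin{equation}\label{doub}
\begin{gathered}
\text{for every $\eps>0$ there is $\kappa>0$ such that, for all $i$ and $t$,}\\
H_i(t)\le\kappa\quad\Longrightarrow\quad
H_i(2t)\le\big(\tfrac12+\eps\big)H_i(t).
\end{gathered}
\end{equation}

\begin{lemma}\label{self}
Let $H_1,H_2,\dots$ satisfy (\ref{doub}). For each $\delta\in(0,1]$ there is
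$\kappa_\delta>0$ such that, for all $k\le n$, all $s>0$ and every input
distribution,
\[
\tau_k(s)\ge\delta\quad\Longrightarrow\quad\phi_k(s)\ge\kappa_\delta.
\]
\end{lemma}

\begin{proof}
Choose $\theta<1$ with $\gamma:=\theta(1+\delta/80)>1$. Applying (\ref{doub})
four times, choose $\kappa\in(0,1)$ so that $H_i(t)\le2\kappa$ implies
$H_i(t)\ge16\theta H_i(16t)$. Suppose $\tau_k(s)\ge\delta$ and, as we may,
$\phi_k(s)\le\kappa$. Put $s_a=16^as$, and let $A$ be the largest integer with
$\phi_k(s_A)\le\kappa$.

Let $0\le a<A$ and $k\le i\le n$. By (\ref{mono}), $H_i(1/s_{a+1})\le2\kappa$.
The choice of $\kappa$, and (\ref{low2}) applied to node $i$, give
\[
\frac{H_i(1/s_{a+1})}{\phi_i(s_{a+1})}\ge
\theta\,\big(\tau_i(s_a)-\tau_{i+1}(s_a)\big)
\Big(1+\frac{\min(\tau_i(s_a),1)}{40}\Big),
\]
where $\tau_{n+1}=0$. The sum over $i$ is an upper Riemann sum, so
\begin{align*}
\tau_k(s_{a+1})&\ge\theta\int_0^{\tau_k(s_a)}\Big(1+\frac{\min(v,1)}{40}\Big)dv\\
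&\ge\theta\,\tau_k(s_a)\Big(1+\frac{\min(\tau_k(s_a),1)}{80}\Big).
\end{align*}
By induction, $\tau_k(s_a)\ge\delta\gamma^a$ for $0\le a\le A$.

For real $x\in[8,A+1]$ put $b=\lfloor x-\log_{16}x\rfloor$ and $K=16^{x-b}$.
Then $x/2\le b\le A$ and $x\le K<16x$. By (\ref{low1}),
\[
\alpha_k(16^xs)=\alpha_k(Ks_b)\le2xe^{-x/2}+16x\,\delta^{-1}\gamma^{-x/2}.
\]
The right side is integrable, and $\alpha_k\le1$. Hence
\[
\log\frac{\phi_k(s_{A+1})}{\phi_k(s)}
=\log16\int_0^{A+1}\alpha_k(16^xs)\,dx\le C,
\]
with $C$ depending only on $\delta$ and $\gamma$. So
$\phi_k(s)\ge\kappa e^{-C}$.
\end{proof}

\section{Infinite-volume models}

Now let continuous tails $H_1,H_2,\dots$ of positive random variables be given.
We look for processes $X_i:\R_+\to\{0,1\}$, $i\in\N$, with the properties
below. Statements about paths are meant to hold almost surely.

\begin{enumerate}[(a)]
\item Every node is off at time $0$.
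\item Every $X_i$ is right-continuous and has left limits.
\item The lengths $T^i_k$ of the successive off-periods are independent, and
$T^i_k$ has tail $H_i$.
\item For all $k$ and $t>0$, $X_k$ jumps from $1$ to $0$ at time $t$ if and
only if $X_l(t^-)=1$ for every $l\ge k$.
\item At every time, infinitely many nodes are off.
\item The times at which some node is switched off are dense in $\R_+$.
\item Let $S^i_{k-1}$ be the time at which the $k$th off-period of node $i$
begins. Then $T^i_k$ is independent of the collection formed by $S^i_{k-1}$ and
the starting times and lengths of all other off-periods, at any node, that
begin no later than $S^i_{k-1}$.
\item For each $i$, the times at which node $i+1$ is switched off form a
renewal process, independent of $(T^j_k)_{j\le i,\,k\ge1}$.
\end{enumerate}

For exponential tails, (a)--(f) are the conclusions of Theorem 1 of \cite{BT},
and the process built there also has (g) and (h). We call a process with (g)
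\emph{non-anticipating}. The analogue of (\ref{exp}) is
\begin{equation}\label{bc}
\sum_iH_i(t)<\infty\qquad\text{for all }t>0.
\end{equation}
Put $m_i=\E\min\big(1,\sup_{j\ge i}T^j_1\big)$, a positive number determined by
the tails. Besides (\ref{doub}) we consider the Lindeberg-type condition
\begin{equation}\label{lind}
\sum_i\frac{\E(T^i_1;\,T^i_1>t)}{m_i}<\infty\qquad\text{for all }t>0.
\end{equation}

\begin{theorem}
\leavevmode
\begin{enumerate}[(I)]
\item If processes with (a)--(f) exist, then (\ref{bc}) holds.
\item If (\ref{bc}) holds, together with either (\ref{doub}) or (\ref{lind}),
then processes with (a)--(h) exist.
\item If (\ref{bc}) holds, and $\int_0^1H_i(t)\,dt\le CH_i(1)$ for some $C$ and
all large $i$, then there are no processes with (a)--(d) and (g).
\end{enumerate}
\end{theorem}

The case closest to \cite{BT} is a single distribution run at different rates.

\begin{corollary}
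Let $H_i(t)=H(\rho_it)$ with $\rho_i>0$, and read $0/0$ as $0$.

If $\limsup_{x\to\infty}H(2x)/H(x)\le\frac12$, then processes with (a)--(h)
exist if and only if $\sum_iH(\rho_it)<\infty$ for all $t>0$.

If $\liminf_{x\to\infty}H(2x)/H(x)>\frac12$, then no sequence of rates admits
processes with (a)--(g).
\end{corollary}

So, among regularly varying tails of index $-\beta$, the theorem of \cite{BT}
extends to non-anticipating processes exactly when $\beta\ge1$. This range
includes some distributions with infinite mean.

We turn to the pathwise problem. Give node $i$ a \emph{clock}, that is, a
locally finite set $P_i\subset(0,\infty)$. An off node is switched on at the
next point of its clock. Independent Poisson clocks give the model of
\cite{BT}. An \emph{evolution} assigns to each $i$ and $p\in P_i$ a time
$\sigma_i(p)\in[p,\infty]$, thought of as the next reception time of node $i$.
Writing $\Sg^i$ for the set of finite values of $\sigma_i$, we require
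\begin{equation}\label{rule}
\sigma_i(p)\in\Sg^{i+1}\cup\{\infty\},\qquad
\Sg^{i+1}\cap(p,\sigma_i(p))=\emptyset.
\end{equation}
The sets $\Sg^i$ are locally finite and increase with $i$. The evolution has
\emph{dense signals} if their union is dense in $\R_+$.

A \emph{tie} is a point of $P_i\cap\Sg^{i+1}$. At a tie, (\ref{rule}) lets the
clock point count as coming either just before or just after the signal.
Otherwise it says that $\sigma_i(p)$ is the first point of $\Sg^{i+1}$ after
$p$. For an evolution without ties, set $X_i(t)=1$ if $p\le t<\sigma_i(p)$ for
some $p\in P_i$, and $X_i(t)=0$ otherwise.

\begin{theorem}
\leavevmode
\begin{enumerate}[(I)]
\item For arbitrary clocks, an evolution with dense signals exists if and only
if
\begin{equation}\label{ring}
\text{every open interval in $\R_+$ meets all but finitely many $P_i$.}
\end{equation}
\item Let the clocks $P_i=\{p^i_1<p^i_2<\cdots\}$ be random and satisfy
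(\ref{ring}) almost surely. Suppose that each $p^i_m$ has an atomless
conditional law given $p^i_1,\dots,p^i_{m-1}$ and $(P_j)_{j>i}$. Then almost
surely there is an evolution with dense signals and no ties. Its functions
$X_i$ satisfy (a), (b), (d), (e) and (f).
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}

\smallskip\noindent
(i) Condition (\ref{doub}) holds whenever $H_i(2t)\le H_i(t)^2$ for all $i$ and
$t$. So Theorem 1 contains the theorem of \cite{BT}, and covers all
distributions with increasing hazard rate. Corollary 1 covers Weibull,
lognormal and bounded distributions. Condition (\ref{lind}) asks for no
regularity: it holds for arbitrary continuous distributions supported on
intervals $[0,\eta_i]$ with $\eta_i\to0$. Theorem 1 does not decide every
sequence of tails. For instance, it leaves some cases where $H(2x)/H(x)$
oscillates around $\frac12$.

\smallskip\noindent
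(ii) Continuity of the $H_i$ cannot simply be dropped. Take
$T^i_k=t_i=2^{-i^2}$, put $K_i=t_i/t_{i+1}=2^{2i+1}$, and suppose (a)--(d) hold.
Once node $i$ is on, no node to its right can be switched off while all nodes
in between are on, unless $i$ is switched off too. So every interval between
receptions at $i$ has length in $(t_i,\sum_{j\ge i}t_j]$. Let $t_i(1+x_i)$ be
the supremum of these lengths; then $0<x_i\le2/K_i$. Any $K_i-1$ intervals of
node $i+1$ sum to less than $t_i$, and any $K_i$ of them to more. Each interval
of node $i$ therefore consists of exactly $K_i$ intervals of node $i+1$. This
gives $x_i\le x_{i+1}\le\cdots\to0$, a contradiction. Likewise, ties must be
allowed in Theorem 2(I): for $P_i=2^{-i}\N$, an evolution without ties has all
nodes on at time $\frac12$, which excludes dense signals (Lemma \ref{det}).

\smallskip\noindent
(iii) An example of J\'arai, given in \cite{BT}, shows that the frozen version
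of the model, where each node is switched on at most once, has no solution when
the switching times tend to $0$. Theorem 2 shows that repeated recovery removes
this obstruction for every choice of clocks satisfying (\ref{ring}). For
independent clocks, (\ref{ring}) holds almost surely if and only if
$\sum_i\Pb(P_i\cap I=\emptyset)<\infty$ for every open interval $I$. For
Poisson clocks this is (\ref{exp}). Part (II) applies, for example, to
independent renewal clocks with continuous distributions, the type of growth
used in \cite{BF}.

\smallskip\noindent
(iv) The proof of Theorem 2 looks at the future of the clocks, and we do not
claim that the evolution is non-anticipating. We do not discuss uniqueness in
either setting.

\section{Proof of Theorem 1}

We begin with a deterministic fact, which is essentially Lemma 6 of \cite{BT}.

\begin{lemma}\label{det}
Let the functions $X_i$ satisfy (a) and (b), and let $\Sg^i$ be the set of
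downward jump times of $X_i$. Suppose that
$\Sg^i=\{t\in\Sg^{i+1}:X_i(t^-)=1\}$ for all $i$, and that $\bigcup_i\Sg^i$ is
dense. Then (d), (e) and (f) hold.
\end{lemma}

\begin{proof}
Property (f) is assumed. Suppose $X_l(t)=1$ for all $l\ge k$, and take $\eps>0$
with $X_k=1$ on $[t,t+\eps]$. If $X_l=1$ on this interval, then $\Sg^{l+1}$
misses $(t,t+\eps]$, so $X_{l+1}=1$ there as well. By induction no $\Sg^l$ meets
$(t,t+\eps]$, a contradiction. This proves (e).

If $X_l(t^-)=1$ for all $l\ge k$, then by (e) $t\in\Sg^l$ for some $l\ge k$, and
hence $t\in\Sg^k$. Conversely, $t\in\Sg^k$ implies $t\in\Sg^l$, and so
$X_l(t^-)=1$, for all $l\ge k$.
\end{proof}

We first prove (II). By (\ref{bc}), $m_i$ decreases to $0$. For each $n$
consider the system of size $n$ whose input intervals all have length
$m_{n+1}$. We mark its quantities with a superscript $(n)$.

\begin{lemma}\label{unif}
Under the assumptions of (II), $\sup_{n\ge k}\big(1-\alpha^{(n)}_k(s)\big)$
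tends to $0$ as $k\to\infty$ with $s$ fixed, and also as $s\to0$ with $k$
fixed.
\end{lemma}

\begin{proof}
We first prove the same two limits for
$\bar\tau_k(s)=\sup_{n\ge k}\tau^{(n)}_k(s)$.

Assume (\ref{doub}) and fix $\delta\in(0,1]$. By (\ref{mono}), the nodes
$i\in[k,n]$ with $\phi^{(n)}_i(s)<\kappa_\delta$ form a terminal segment. By
Lemma \ref{self} they contribute less than $\delta$ to $\tau^{(n)}_k(s)$. Hence
\[
\bar\tau_k(s)\le\delta+\kappa_\delta^{-1}\sum_{i\ge k}H_i(1/s).
\]
Both limits follow from (\ref{bc}) and dominated convergence.

Assume (\ref{lind}) instead. We have
$Y^{(n)}_i\ge\max(m_{n+1},T^i_1,\dots,T^n_1)$, and therefore
\[
m_i\le m_{n+1}+\E\min\big(1,\max_{i\le j\le n}T^j_1\big)
\le2\,\E\min\big(1,Y^{(n)}_i\big)\le4\phi^{(n)}_i(1).
\]
So $\phi^{(n)}_i(s)\ge\min(s,1)\,m_i/4$, and
\[
\bar\tau_k(s)\le4\max(s,1)\sum_{i\ge k}\frac{\E(T^i_1;\,T^i_1>1/s)}{m_i}.
\]
Again both limits follow.

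Finally, $\alpha^{(n)}_{n+1}(s)=z/(e^z-1)\ge1-z$ with $z=sm_{n+1}$. By Lemma
\ref{upper},
\[
1-\alpha^{(n)}_k(s)\le sm_k+e\eta+\eta^{-1}\bar\tau_k(s/\eta),\qquad n\ge k.
\]
Take either limit, and then let $\eta\to0$.
\end{proof}

Apply (\ref{gap}) with $t=1/s$. The second limit in Lemma \ref{unif}, together
with $Y^{(n)}_k\ge T^k_1$, shows that for fixed $k$ the laws of $Y^{(n)}_k$ are
tight on $(0,\infty)$. Pass to a subsequence of $n$ along which they converge
weakly for every $k$. From now on $F^{(k)}$ denotes the limit, and
$Y_k,U_k,\phi_k,\alpha_k$ refer to it. Since $\phi^{(n)}_k(1)$ and its
derivative are expectations of bounded continuous functions, the first limit in
Lemma \ref{unif} gives
\begin{equation}\label{one}
\alpha_k(1)\to1\qquad\text{as }k\to\infty.
\end{equation}

Node $i$, driven by a renewal process with law $F^{(i+1)}$, has output law
$F^{(i)}$. To see this, couple the input intervals so that they converge almost
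surely along the subsequence. Because $H_i$ is continuous, $T^i_1$ almost surely
differs from all limiting input times. So the first input time exceeding
$T^i_1$ converges too.

We can now extend to infinite volume as in \cite{BT}. In the system of size $n$
with input law $F^{(n+1)}$, consider the joint law of the recovery times, the
reception sets $\Sg^1,\dots,\Sg^n$ and the input set $\Sg^{n+1}$. By the last
paragraph these laws are consistent. Kolmogorov's theorem gives an infinite
system in which each $\Sg^i$ is a renewal process with law $F^{(i)}$, produced
from $\Sg^{i+1}$ and $(T^i_k)_k$ by the rule of Section 1. Moreover the
recovery times of the nodes $j\le i$ are independent of everything at the nodes
$j>i$.

Properties (a), (b), (c) and (h) are immediate. The collection in (g) is
determined by the nodes $j>i$, by $T^i_1,\dots,T^i_{k-1}$, and by the recovery
times of the nodes $j<i$. So (g) holds. For $t\ge0$ and $\eps>0$, decomposing
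at the last renewal in $[0,t]$ and using (\ref{U}) and (\ref{gap}), we find
\[
\Pb\big(\Sg^k\cap(t,t+\eps]=\emptyset\big)
\le U_k[0,t]\,\Pb(Y_k>\eps)\le\frac{e^t\,(1-\alpha_k(1))}{g(\eps)}.
\]
This tends to $0$ by (\ref{one}). Hence signals are almost surely dense, and
Lemma \ref{det} completes the proof of (II).

For (I), fix $t>0$. By (f) and (d), at some time before $t$ all but finitely
many nodes are switched off. Thus almost surely $T^i_1<t$ for all large $i$,
and the second Borel--Cantelli lemma gives (\ref{bc}).

For (III), suppose that (a)--(d) and (g) hold. By (d), infinitely many nodes
are off at each time at which no node jumps. There are only countably many jump
times, so
\begin{equation}\label{inf}
\sum_{j\ge k}\int_0^s\big(1-X_j(t)\big)\,dt=\infty
\qquad\text{for all $k$ and all $s>0$.}
\end{equation}
By (\ref{bc}), $T^j_1<\frac12$ for all large $j$. So some node is switched off
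at a time $s<1$, since otherwise all but finitely many nodes would be on
throughout $[\frac12,1)$. Call an off-period \emph{long} if its length exceeds
$1$. All nodes beyond some index are switched off at $s$, so none of them
begins a long off-period before $s$.

Fix a large deterministic $k$. Order the off-periods of the nodes $j\ge k$ by
starting time, and those with equal starting times by node number. Let $E^j_m$
be the event that the $m$th off-period of node $j$ begins before time $1$ and
is preceded by no long one. By (g), $E^j_m$ is independent of $T^j_m$. At most
one long off-period can satisfy its event, so
$\sum_{j,m}\Pb(E^j_m)H_j(1)\le1$. Therefore
\[
\E\sum_{j\ge k}\sum_m\mathbf 1_{E^j_m}\min(T^j_m,1)
=\sum_{j\ge k}\sum_m\Pb(E^j_m)\int_0^1H_j(t)\,dt\le C.
\]
The random sum is thus almost surely finite for all large $k$. Once $k$ exceeds
the index above, it dominates the left side of (\ref{inf}). This contradiction
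proves (III), and Theorem 1. \qed

\medskip\noindent
{\sl Remark:} Even without (g), condition (\ref{bc}) alone is not sufficient.
Let $T^j_m$ be uniform on $(1,2)$ with probability $2^{-j}$, and uniform on
$(0,8^{-j})$ otherwise. By Borel--Cantelli, for all large $j$ one of the first
$4^j$ off-periods of node $j$ is long. So under (a)--(d) node $j$ would be off
for a total time at most $2^{-j}$ before $s$, contradicting (\ref{inf}).

\begin{proof}[Proof of Corollary 1]
If $H$ is everywhere positive, a small value of $H(x)$ forces $x$ to be large.
If $H$ vanishes eventually, it forces $H(2x)=0$. So the first hypothesis
implies (\ref{doub}), and (I) and (II) apply.

Under the second hypothesis $H$ is positive, and $H(x/2)\le cH(x)$ for some
$c\in(1,2)$ and all large $x$. Hence $H(2^{-m}\rho)\le C'c^mH(\rho)$ for all
$m\ge0$ and $\rho>0$. Summing over dyadic intervals gives
$\int_0^1H(\rho t)\,dt\le CH(\rho)$. Now apply (I) and (III).
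\end{proof}

\section{Proof of Theorem 2}

If $s<s'$ are points of $\Sg^i$ and $s'=\sigma_i(p)$, then $p\ge s$ by
(\ref{rule}). So
\begin{equation}\label{between}
P_i\cap[s,s']\ne\emptyset\qquad\text{whenever }s<s'\text{ lie in }\Sg^i.
\end{equation}
If signals are dense, every open interval contains two points of $\Sg^i$ for
all large $i$. This proves that (\ref{ring}) is necessary. Assume (\ref{ring})
from now on.

An \emph{input} is a locally finite set $A\subset(0,\infty)$. It drives the
infinite system as follows. All nodes start off, and each is switched on at the
points of its clock. At each time in $A$, after any clock points at that
instant have acted, the infinite string of on nodes is switched off. Such a
string exists by (\ref{ring}). Let $\Sg^i(A)\subset A$ be the set of times at
which node $i$ is switched off. Taking $\sigma_i(p)$ to be the first point of
$\Sg^{i+1}(A)$ in $[p,\infty)$ gives an evolution with these reception sets.

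For consecutive points $s<s'$ of $\Sg^l(A)\cup\{0\}$, every $P_i$ with $i\ge l$
meets $(s,s']$. So the input $\Sg^l(A)$ passes unchanged through the nodes
$i\ge l$, and
\begin{equation}\label{feed}
\Sg^i\big(\Sg^l(A)\big)=\Sg^i(A)\qquad\text{for }i\le l.
\end{equation}

Regard evolutions as points of the compact metrizable space
$\prod_{i,p}[p,\infty]$. Only finitely many $p\in P_i$ can contribute to a
bounded part of $\Sg^i$. Hence, along a convergent sequence, $\Sg^i$ in the
limit consists exactly of the limit points of the approximating sets. It
follows that (\ref{rule}) is preserved, so the evolutions form a compact set.
The difficulty is that a limit need not have dense signals, even when the
inputs become dense. We show that wherever this happens, the cause of the
failure can be used to build better inputs.

Let $J=(q,r)$ be a bounded interval. A set is \emph{$\eps$-dense} in $J$ if it
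meets every open subinterval of $J$ of length $\eps$. Call $J$ \emph{screened}
if for all $k$ and $\eps>0$ there is an input $B$, $\eps$-dense in $J$, with
$\Sg^k(B)\cap J=\emptyset$. Call $J$ \emph{good} if there are finite sets
$A_n\subset J$ with the following property: for every open interval
$I\subset J$ there is $k$ such that, for all large $n$, every input $C$ with
$C\cap J=A_n$ has $\Sg^k(C)\cap I\ne\emptyset$.

A triple $(c,A,l)$ is \emph{admissible} in $J$ if $c>q$,
$A=\{a_1<\dots<a_N\}$ is a nonempty subset of $(c,r)$, and every $P_i$ with
$i\ge l$ meets each of $(c,a_1),(a_1,a_2),\dots,(a_{N-1},a_N)$. Given $c$ and
$A$, this holds for all large $l$.

\begin{lemma}\label{refine}
Let $J=(q,r)$ be screened, let $(c,A,l)$ be admissible, and let $\eps>0$. There
are $c'\in(q,c)$ and a nonempty finite set $A'\subset(c',r)$, $\eps$-dense in
$J$, such that every input $C$ with $C\cap(c',r)=A'$ satisfies
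$\Sg^l(C)\cap(c,r)=A$.
\end{lemma}

\begin{proof}
Choose $q<c'<a_0<\min(c,q+\eps/2)$ and put $a_{N+1}=r$. Choose $l'\ge l$ so
that every $P_i$ with $i\ge l'$ meets $(c',a_0)$. Then choose
$\delta\in(0,\eps/4)$ so small that:
\begin{enumerate}[(1)]
\item $a_m+3\delta<a_{m+1}$ for $0\le m\le N$;
\item $P_{l'}$ misses $(a_m,a_m+2\delta]$ for $0\le m\le N$;
\item every $P_i$ with $i\ge l$ meets $(a_m+2\delta,a_{m+1})$, for $0\le m<N$.
\end{enumerate}
For (3), note that all but finitely many clocks meet the middle third of
$(a_m,a_{m+1})$, and each remaining $P_i$ with $i\ge l$ has a point in
$(a_m,a_{m+1})$. Finally choose $k>l'$ so that every $P_i$ with $i\ge k$ is
$\delta$-dense in $J$. Take an input $B$, $\delta$-dense in $J$, with
$\Sg^k(B)\cap J=\emptyset$.

For $0\le m\le N$, let $j_m$ be the largest $j$ such that $\Sg^j(B)$ misses
$(a_m+\delta,r)$. It is finite because $B$ meets this interval, and $j_m\ge k$.
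Let $u_m$ be the first point of $\Sg^{j_m+1}(B)$ in the interval. Node $j_m$
does not receive this signal, nor any earlier one in the interval. So its clock
misses $(a_m+\delta,u_m]$, and
\[
a_m+\delta<u_m<a_m+2\delta.
\]
In the system driven by $B$, all nodes $j\ge j_m$ are off after the signal at
$u_m$. Define
\[
A'=\{a_0,\dots,a_N\}\cup\bigcup_{m=0}^N\big(B\cap[u_m,a_{m+1}-\delta]\big).
\]
This set cuts $(a_0,r)$ into pieces of length at most $2\delta$, so it is
$\eps$-dense in $J$.

Let $C\cap(c',r)=A'$. By the choice of $l'$, $a_0\in\Sg^{l'}(C)$. Suppose
inductively that $a_m\in\Sg^{l'}(C)$. The next input is at $u_m$. By (2) node
$l'$ is then still off, so $u_m\notin\Sg^{l'}(C)$. All nodes $j\ge k$ are on,
because more than $\delta$ has elapsed, and they are switched off at $u_m$.
From then until $a_{m+1}-\delta$, the systems driven by $B$ and $C$ agree on
the nodes $j\ge j_m$. There is no input in $(a_{m+1}-\delta,a_{m+1})$. Hence no
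node $j\le j_m$ receives a signal in $(u_m,a_{m+1})$.

If $m<N$, then at time $a_{m+1}$ the nodes $j\ge k$ are on because of the pause
in the input, and the nodes $l\le j<k$ are on by (3). So
$a_{m+1}\in\Sg^l(C)\subset\Sg^{l'}(C)$. This completes the induction, and shows
that $\Sg^l(C)\cap(a_0,r)=A$.
\end{proof}

\begin{lemma}\label{good}
Every screened interval is good.
\end{lemma}

\begin{proof}
Start from any admissible $(c_1,A_1,l_1)$. Given $(c_n,A_n,l_n)$, obtain
$c_{n+1}$ and $A_{n+1}$ from Lemma \ref{refine} with $\eps=1/n$. Choose
$l_{n+1}>l_n$ to make the new triple admissible. If $C\cap J=A_n$, we claim that
\[
\Sg^{l_m}(C)\cap(c_m,r)=A_m\qquad\text{for all }m\le n.
\]
For $m=n$ this follows from admissibility. To pass from $m+1$ to $m$, apply
Lemma \ref{refine} to the input $\Sg^{l_{m+1}}(C)$ and use (\ref{feed}). Every
open interval $I\subset J$ meets some $A_m$, and then $k=l_m$ works for all
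$n\ge m$.
\end{proof}

We can now prove (I). Take a maximal family of disjoint good intervals. It is
countable, possibly finite or empty. Denote its members by $J_1,J_2,\dots$, and
the sets belonging to $J_m$ by $A^m_n$. Define inputs
\[
B_n=\bigcup_{m\le n}A^m_n\ \cup\ \Big(\tfrac1n\N\setminus\bigcup_{m\le n}J_m\Big),
\]
and pass to a subsequence along which their evolutions converge.

Suppose the limit has no signal in the closure of a bounded open interval $I$.
Then for every $k$ we have $\Sg^k(B_n)\cap I=\emptyset$ for all large $n$ in the
subsequence. Since $B_n\cap J_m=A^m_n$ for $n\ge m$, the interval $I$ cannot
meet any $J_m$. Thus $B_n\cap I=\frac1n\N\cap I$, and $I$ is screened. By Lemma
\ref{good} it is good, contradicting maximality. So the limit has dense signals,
which proves (I).

For (II), let $\Sigma_i$ be the space of evolutions of the nodes $j\ge i$ that
have dense signals. It is nonempty by (I). It is a $G_\delta$ subset of a
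compact metrizable space, hence a Baire space. Let $\Sigma_{i,m}$ consist of
the elements of $\Sigma_{i+1}$ together with values
$\sigma_i(p^i_1),\dots,\sigma_i(p^i_m)$ obeying (\ref{rule}). Thus
$\Sigma_{i,0}=\Sigma_{i+1}$. All maps between these spaces that forget
coordinates are continuous and onto.

The space $\Sigma_{i,m-1}$ depends only on $p^i_1,\dots,p^i_{m-1}$ and
$(P_j)_{j>i}$. Consider on it the coordinate functions $\sigma_{i+1}(p')$,
$p'\in P_{i+1}$. Any value taken at a local maximum or minimum is the supremum
or infimum of such a function over a member of a fixed countable base. These
countably many numbers are universally measurable functions of the data just
listed, because projections of Borel sets are universally measurable \cite{K}.
By the assumption on conditional laws, almost surely, for all $i$ and $m$, the
point $p^i_m$ is not one of them and does not belong to $P_{i+1}$. Fix clocks
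with this property.

\begin{lemma}\label{ties}
Let $p=p^i_m$, and let $O\subset\Sigma_{i,m-1}$ be the open set where
$p\notin\Sg^{i+1}$. Each $y\in O$ has a unique extension to $\Sigma_{i,m}$,
which is continuous in $y$. These extensions are dense in $\Sigma_{i,m}$.
\end{lemma}

\begin{proof}
Let $f_c$ be the first point of $\Sg^{i+1}$ after $c$, or $\infty$ if there is
none. It is continuous wherever $c\notin\Sg^{i+1}$. On $O$ the extension is
$\sigma_i(p)=f_p$, which gives the first statement.

Now let $y\notin O$, so that $\sigma_{i+1}(p')=p$ at $y$ for some $p'$. The two
extensions of $y$ have $\sigma_i(p)=p$ and $\sigma_i(p)=f_p(y)$. Choose
$\eta>0$ so that $P_{i+1}$ misses $[p-\eta,p+\eta]$. By (\ref{between}),
$\Sg^{i+1}$ always has at most one point in this interval, and near $y$ that
point is $\sigma_{i+1}(p')$. Since $y$ is neither a local maximum nor a local
minimum of $\sigma_{i+1}(p')$, there are points of $O$ tending to $y$ with
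$\sigma_{i+1}(p')>p$, and others with $\sigma_{i+1}(p')<p$. Along the first,
$f_p\to p$. Along the second, $f_p=f_{p+\eta}\to f_{p+\eta}(y)=f_p(y)$. So both
extensions of $y$ are approximated.
\end{proof}

By Lemma \ref{ties}, $O$ is dense, and the map $\Sigma_{i,m}\to\Sigma_{i,m-1}$
sends nonempty open sets to sets with nonempty interior. This property is
preserved under composition. Every nonempty open subset of $\Sigma_i$ contains
the preimage of a nonempty open subset of $\Sigma_{i,m}$, for all large $m$. So
the maps $\Sigma_i\to\Sigma_{i,m}$, $m\ge0$, have the property too, and hence so
does $\Sigma_1\to\Sigma_{i,m-1}$.

It follows that, for all $i$ and $m$, the evolutions without a tie at $p^i_m$
form a dense open subset of $\Sigma_1$. By Baire's theorem some element of
$\Sigma_1$ has no ties at all. Its functions $X_i$ satisfy the hypotheses of
Lemma \ref{det}. This completes the proof of Theorem 2. \qed

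\begin{thebibliography}{9}

\bibitem{A}
Aldous, D. (2000),
The percolation process on a tree where infinite clusters are frozen.
{\sl Math. Proc. Cambridge Philos. Soc.} {\bf 128}, 465--477.

\bibitem{BT}
van den Berg, J., T\'oth, B. (2001),
A signal-recovery system: asymptotic properties and construction of an
infinite-volume process.
{\sl Stochastic Process. Appl.} {\bf 96}, 177--190.
Numbering refers to arXiv:math/0012237.

\bibitem{BV}
Bhattacharya, S., Volkov, S. (2024),
Forest fire model on $\mathbb Z_+$ with delays.
arXiv:2411.13419.

\bibitem{BF}
Bressaud, X., Fournier, N. (2013),
One-dimensional general forest fire processes.
{\sl M\'em. Soc. Math. France} {\bf 132}.

\bibitem{CMV}
Comets, F., Menshikov, M., Volkov, S. (2019),
Generalizations of forest fires with ignition at the origin.
arXiv:1910.00212.

\bibitem{FMRT}
Faggionato, A., Martinelli, F., Roberto, C., Toninelli, C. (2010),
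Universality in one-dimensional hierarchical coalescence processes.
arXiv:1007.0109.

\bibitem{K}
Kechris, A. S. (1995),
{\sl Classical Descriptive Set Theory.} Springer, New York.

\bibitem{V}
Volkov, S. (2009),
Forest fires on $\mathbb Z_+$ with ignition only at $0$.
arXiv:0907.1821.

\end{thebibliography}
\end{document}
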